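\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\calC}{{\cal C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf On the oddness and evenness of percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an $M\times N$ square lattice the number of percolating site configurations
is known to be odd. For the triangular lattice Mertens and Moore
[{\it Phys.~Rev.~Lett.} {\bf 123} (2019) 230605] conjectured that, when
$M,N\geq 2$, this number is even if and only if $3$ divides $M-N$.
We prove their conjecture by relating the parity to three-colorings of the
lattice, and we determine the parity also for periodic boundary conditions and
for bipercolation. For top-to-bottom percolation on the square lattice we
sharpen the oddness to a formula modulo~$4$.
\end{abstract}
\vspace{8mm}

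Percolation \cite{BH57} is mostly studied in the limit of large lattices, but
finite lattices have exact regularities of their own. Let each site of a lattice
of $M$ rows and $N$ columns be open or closed, and say that a configuration
percolates vertically if some path of open sites connects its first row to its
last. Mertens and Moore \cite{MM19} discovered that on the square lattice the
number of such configurations is always odd. Appert-Rolland and Hilhorst
\cite{ARH19} rederived this by pairing configurations with their mirror images,
and extended it to paths that wrap around a cylinder or a torus and to
percolation in both directions at once.

Neither argument applies to the triangular lattice. There Mertens and Moore
observed, for $2\leq M,N\leq 10$, that the number is even exactly when $M-N$ is
a multiple of $3$. They settled the case $M=N$ by the self-matching property and
left the general case as an open question. We know of no later solution; the
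subsequent work on exact percolation polynomials in Refs.\,\cite{Mertens22,AET22}
deals with the square lattice.

In this note we answer that question, and we find the parity on the triangular
lattice in every setting that Ref.\,\cite{ARH19} considers for the square one.
We then treat a larger class of triangulated domains. At the end we return to
the square lattice and obtain the residue modulo~$4$.

The proof draws on two earlier ideas. One is the mirror pairing of
Ref.\,\cite{ARH19}, which we use in reverse: instead of halving the lattice we
double it, so as to remove its boundary. The other is the mapping of Nienhuis
\cite{Nienhuis82} and Baxter \cite{Baxter86} between colorings of the triangular
lattice and loops on the honeycomb lattice, which rests on the oriented loops of
Baxter, Kelland, and Wu \cite{BKW76}; see Ref.\,\cite{VJS16} for a recent
account. That mapping is known to be sensitive to boundary conditions
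\cite{Baxter86,JSS03}. We derive below the version that we need, which holds on
closed surfaces and modulo~$2$.\\

The triangular lattice has sites $(x,y)$, with $0\leq x\leq N-1$ and
$0\leq y\leq M-1$, and links between sites that differ by $(1,0)$, $(0,1)$, or
$(1,-1)$. We draw it with equilateral triangles. As in Ref.\,\cite{ARH19} the
boundary conditions are labeled FF, FP, PF, and PP, where F is free, P is
periodic, and the letter for the $x$ direction comes first. In a periodic
direction the coordinate is taken modulo the size, and any multiple links or
self-links that result are kept. Percolation in a periodic direction means that
some cycle of open sites has nonzero winding number in that direction.

Let $\calC_{MN}$ be the set of vertically percolating configurations. We assume
that the size is at least $2$ in each free direction; otherwise the lattice is a
single row or column and $|\calC_{MN}|$ equals $2^N-1$ or $1$. The main result is
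\begin{equation}
|\calC_{MN}| \mbox{ is even}
\quad\Longleftrightarrow\quad
\begin{cases}
3 \mbox{ divides } M-N & \mbox{(FF)},\\
3 \mbox{ divides } M & \mbox{(FP)},\\
3 \mbox{ divides } N & \mbox{(PF)},\\
3 \mbox{ divides both } M \mbox{ and } N & \mbox{(PP)}.
\end{cases}
\label{main}
\end{equation}
The first line is the conjecture of Ref.\,\cite{MM19}, and we prove it first, in
four steps. The lattice is then a parallelogram with acute corners $A=(0,0)$ and
$A'=(N-1,M-1)$ and obtuse corners $B=(N-1,0)$ and $B'=(0,M-1)$.\\

In the first step we pair each configuration $\sigma$ with its complement
$\bar\sigma$, in which open and closed sites are interchanged.

A {\it wall\,} is a self-avoiding path on the dual honeycomb lattice. It runs
between centers of adjacent triangles, crossing links at their midpoints, and it
either closes into a loop or has both ends on the boundary. A {\it pattern\,} is
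a set of disjoint walls, possibly empty. The pattern of $\sigma$ is the one that
crosses exactly the links with one open and one closed end; it is also the
pattern of $\bar\sigma$. Its walls cut the lattice into pieces, each of which
contains exactly one cluster of open or of closed sites. A piece touches a side
of the parallelogram if and only if its cluster has a site on that side.

Call a wall {\it essential\,} if it joins two opposite sides. Suppose that
$\sigma$ has such a wall. The sites that line it form an open path on one flank
and a closed-site path on the other, and neither kind of path can cross a wall.
So $\sigma$ and $\bar\sigma$ both percolate in the direction of the wall, and
neither percolates in the other direction. The pair contributes $0$ or $2$ to
$|\calC_{MN}|$.

Now take a pattern without essential walls. Each of its walls cuts off a disk
that contains at most one corner and does not touch two opposite sides. The
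pattern belongs to exactly one pair $\{\sigma,\bar\sigma\}$, in which the state
of a site is fixed by the parity of the number of disks containing it. The
complement of a disk contains at least three corners and so cannot lie within
another disk. Since the walls are disjoint, any two disks are therefore nested
or disjoint. What remains after their removal is a single piece, and it touches
all four sides, because a side cannot be covered by disjoint closed disks none
of which contains it. Its cluster percolates in both directions. Every other
cluster lies in a disk and percolates in neither. Hence exactly one of $\sigma$
and $\bar\sigma$ is in $\calC_{MN}$. If $K$ denotes the number of patterns
without essential walls, we have shown that
\begin{equation}
|\calC_{MN}|\equiv K \pmod 2 .
\label{CK}
\end{equation}

In the second step we glue the parallelogram to a second copy of itself along
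the entire boundary. The result is a ``pillow,'' a triangulated sphere with a
front and a back face. On it $A$ and $A'$ have degree $2$, $B$ and $B'$ have
degree $4$, and all other sites have degree $6$. Every wall on the pillow is a
loop. Call it {\it dividing\,} if it separates two of the corners from the other
two, and let $\widehat K$ be the number of patterns on the pillow without
dividing walls.

Patterns that are not invariant under the exchange of front and back contribute
to $\widehat K$ in pairs. The invariant patterns correspond one-to-one to their
front halves, which are arbitrary patterns on the parallelogram. A loop in the
front half gives two loops that enclose no corner. A wall with its ends on the
boundary joins its mirror image to form one loop, which is dividing exactly when
the wall is essential. Therefore
\begin{equation}
K\equiv\widehat K \pmod 2 .
\label{KK}
\end{equation}

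The third step is an identity valid on any closed oriented surface glued from
equilateral triangles. Let $E$ be its set of links. For an oriented loop
$\gamma$ that avoids the sites, let $\theta(\gamma)$ be its total turning angle
in units of $\pi/3$, with left turns positive. Assign to each link, arbitrarily,
two opposite integers, one for each direction in which it can be crossed, and
let $\eta(\gamma)$ be the sum of these integers over the crossings made by
$\gamma$. Both $\theta$ and $\eta$ change sign when $\gamma$ is reversed.

With a subset $S\subseteq E$ we associate a set of loops, its {\it hulls}. Draw
a small circle around each site. For each link of $S$, cut the circles where
they meet that link and reconnect them by two segments that run infinitesimally
close to the link, one on either flank. The hulls are thus the boundaries of the
thickened components of the graph formed by $S$ and all the sites. We write
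$k(S)$ for the number of these components.

We work in a field of characteristic $2$ with an element $t$ such that
$t^6+t^3+1=0$, for instance the field of $64$ elements. Then $t^9=1$, and the
quantity $[j]=t^j+t^{-j}$ satisfies
\begin{equation}
[j]=0 \ \mbox{ if } j\equiv 0 \!\!\pmod 9, \qquad
[j]=1 \ \mbox{ if } j\equiv\pm3 \!\!\pmod 9 .
\label{bracket}
\end{equation}
The identity reads
\begin{equation}
\sum_{S\subseteq E}\ \prod_{\text{hulls }\gamma\text{ of }S}
\big[\theta(\gamma)+\eta(\gamma)\big]
\;=\;
\sum_{\text{patterns }L}\ \prod_{\gamma\in L}
\big[2\eta(\gamma)-4\theta(\gamma)\big].
\label{key}
\end{equation}

To prove it, expand the left-hand side as a sum over the orientations of all
hulls, an oriented hull having weight $t^{\theta+\eta}$. Whatever $S$ is, each
triangle contains three circular arcs, one at each vertex. Give an arc the sign
$\eps=+1$ if it runs counterclockwise about its site and $\eps=-1$ otherwise.
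The arc contributes $\eps$ to $\theta$. A segment joins two arcs of the same
triangle, which must have the same sign $\eps$, and the two right angles at its
ends together contribute $-3\eps$.

We now fix the signs of all arcs and sum over $S$, which can be done link by
link. Let $\eps_1,\eps_2$ be the signs at the two ends of a link in one adjacent
triangle, and $\eps_1',\eps_2'$ the corresponding signs in the other. The link
can be absent from $S$ only if $\eps_1=\eps_1'$ and $\eps_2=\eps_2'$, and
present only if $\eps_1=\eps_2$ and $\eps_1'=\eps_2'$. This leaves two cases.

(i) $\eps_1=\eps_1'=-\eps_2=-\eps_2'$. The link is absent, and the hulls cross it
twice in the same direction. We draw an arrow across the link in that direction.
The weight is $t^{2\eta}$, where $\eta$ is the integer assigned to this crossing.

(ii) $\eps_1=\eps_2=\eps$ and $\eps_1'=\eps_2'=\eps'$. If the link is absent,
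which requires $\eps=\eps'$, its two crossings cancel. If it is present, there
are two segments and no crossing. We draw no arrow. The total weight is
\begin{equation}
\delta_{\eps\eps'}+t^{-3\eps-3\eps'}=t^{3\eps}\,t^{3\eps'} ,
\label{factor}
\end{equation}
where for $\eps=\eps'$ we used $1+t^{\mp6}=t^{\pm6}$. We hand the factors
$t^{3\eps}$ and $t^{3\eps'}$ to the respective triangles.

For given arrows the triangles are now independent. A triangle with signs
$(\eps,\eps,\eps)$ has no arrows. It gets $t^{3\eps}$ from its arcs and
$t^{9\eps}$ from its links, and summing over $\eps$ gives $[12]=1$. A triangle
with signs $(\eps,-\eps,-\eps)$ has one incoming and one outgoing arrow, which
follow the arc of sign $\eps$. Its six possible sign assignments correspond to
the six ways in which an oriented wall can pass through it, and this wall turns
by $\eps$. The triangle gets $t^{-\eps}$ from its arcs and $t^{-3\eps}$ from its
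one link without an arrow, in all $t^{-4\eps}$. So the arrows form an arbitrary
pattern of oriented walls, each of weight $t^{2\eta-4\theta}$. Summing over
their orientations yields Eq.\,(\ref{key}).\\

In the fourth step we apply Eq.\,(\ref{key}) to the pillow. To a crossing of the
side $AB$ or $A'B'$ we assign $+2$ if the direction toward the obtuse end of
that side points to the left, and $-2$ otherwise. All other crossings get $0$.
Let a simple loop have $a$ acute and $b$ obtuse corners in the disk to its left.
Then $\eta=2b-2a$. By the Gauss--Bonnet theorem
\begin{equation}
\theta=6-\sum_{v\text{ on the left}}(6-\deg v),
\label{GB}
\end{equation}
which here equals $6-4a-2b$. Consequently
\begin{equation}
\theta+\eta=6(1-a), \qquad 2\eta-4\theta=12(a+b-2).
\label{exponents}
\end{equation}
By Eq.\,(\ref{bracket}) a wall has weight $0$ if it is dividing and weight $1$
otherwise. A hull has weight $0$ if it separates $A$ from $A'$ and weight $1$
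otherwise, and on a sphere such a hull exists exactly when $S$ does not connect
$A$ to $A'$. Equality of two integers in our field is congruence modulo $2$, so
\begin{equation}
\widehat K\equiv\#\{S:\ S\mbox{ connects }A\mbox{ to }A'\} \pmod 2 .
\label{bond}
\end{equation}

A coloring $c$ of the sites with values in $\Z_3$ is {\it proper\,} if linked
sites have different colors. Let $\chi$ be the number of proper colorings of the
pillow with $c(A)=0$ and $c(A')=1$. Inclusion--exclusion over the links whose
ends have equal colors gives
\begin{equation}
\chi=\sum_{S\text{ does not connect }A\text{ to }A'}(-1)^{|S|}\,3^{k(S)-2}.
\label{chi}
\end{equation}
Every term is odd, and the total number $2^{|E|}$ of subsets is even. With
Eqs.\,(\ref{CK}), (\ref{KK}), and (\ref{bond}) it follows that
\begin{equation}
|\calC_{MN}|\equiv\chi \pmod 2 .
\label{Cchi}
\end{equation}
But the colors of one triangle determine those of its neighbors. The only proper
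colorings are therefore the six given, on both faces, by
\begin{equation}
c(x,y)=c_0\pm(x-y), \qquad c_0\in\Z_3 .
\label{colorings}
\end{equation}
They have $c(A')-c(A)=\pm(N-M)$. So $\chi=0$ if $3$ divides $M-N$, and $\chi=1$
otherwise. This proves the conjecture of Mertens and Moore.

As a check, for $M=2$ the links between the two rows form a zigzag chain of $2N$
sites, and a configuration percolates when two consecutive sites of this chain
are open. Hence $|\calC_{2N}|=4^N-F_{2N+2}$, where $F_1=F_2=1,F_3=2,\ldots$ are
the Fibonacci numbers. Since $F_j$ is even exactly when $3$ divides $j$, this is
even exactly when $N\equiv2\pmod 3$.\\

We turn to the other boundary conditions. On a cylinder or a torus we call a
wall essential if it joins the two boundary circles or is a noncontractible
loop, and we define $K$ as before. Then Eq.\,(\ref{CK}) remains true, for the
following reasons.

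Suppose that $\sigma$ has an essential wall. On the cylinder, $\sigma$ and
$\bar\sigma$ again both percolate in the direction of the wall and are both
blocked in the other direction. On the torus, both have a cycle of open sites
with the same winding vector as the wall, and every cycle that avoids the wall
has a multiple of that winding vector. In either case $\sigma$ and $\bar\sigma$
percolate in the same directions. In a pattern without essential walls, each
wall cuts off a disk that touches at most one boundary circle. The complement of
a disk contains a noncontractible loop, so the disks are again nested or
disjoint. The piece outside all of them realizes every winding and touches any
boundary circles. Its cluster percolates in both directions, and no other
cluster percolates. Thus the pattern contributes exactly one element to
$\calC_{MN}$.

For PP boundary conditions the surface is already closed. We consider, more
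generally, the torus obtained from the infinite lattice by identifying sites
modulo any rank-two lattice of periods $\Lambda\subseteq\Z^2$, and we show that
\begin{equation}
K\mbox{ is even}\quad\Longleftrightarrow\quad
3\mbox{ divides }x-y\mbox{ for all }(x,y)\in\Lambda .
\label{torus}
\end{equation}
Take $\eta=0$ in Eq.\,(\ref{key}). On a flat torus a simple loop has
$\theta=\pm6$ if it is contractible and $\theta=0$ if it is not. Hulls and walls
alike therefore have weight $1$ in the first case and $0$ in the second. So $K$
has the parity of the number of subsets $S$ whose hulls are all contractible.

Let $H(S)\subseteq\Lambda$ be the group generated by the winding vectors of the
cycles in $S$. If all hulls are contractible, the piece outside their disks
either is a thickened component of $S$, and then $H(S)=\Lambda$, or is not, and
then $H(S)=0$. If some hull is noncontractible, its winding vector $\lambda$ is
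primitive in $\Lambda$, because the hull is simple. Moreover $H(S)=\Z\lambda$,
because the hull can be pushed onto $S$ and no cycle of $S$ crosses it. Since
$2^{|E|}$ is even, $K$ has the parity of the number of $S$ for which $H(S)$ has
rank one.

For a homomorphism $h:\Lambda\to\Z_3$, consider the colorings of the infinite
lattice with $c(r+\lambda)=c(r)+h(\lambda)$ for all sites $r$ and all
$\lambda\in\Lambda$. The number of these that have equal colors at the two ends
of every link of $S$ is $3^{k(S)}$ if $h$ vanishes on $H(S)$, and zero
otherwise. By inclusion--exclusion the number $\chi_h$ of proper ones satisfies
\begin{equation}
\chi_h\equiv\#\{S:\ h\mbox{ vanishes on }H(S)\} \pmod 2 .
\label{chih}
\end{equation}
The eight nonzero homomorphisms form four pairs $\pm h_1,\ldots,\pm h_4$. The
number of $h_i$ that vanish on $H(S)$ is $4$, $1$, or $0$ when $H(S)$ has rank
$0$, $1$, or $2$, respectively. Hence
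\begin{equation}
K\equiv\chi_{h_1}+\chi_{h_2}+\chi_{h_3}+\chi_{h_4} \pmod 2 .
\label{Kchih}
\end{equation}
The proper colorings are those of Eq.\,(\ref{colorings}), for which
$h(x,y)=\pm(x-y)$. If this homomorphism is zero on $\Lambda$, all four terms
vanish. Otherwise one term equals $3$ and the others vanish. This proves
Eq.\,(\ref{torus}), and the periods $(N,0)$ and $(0,M)$ give the PP line of
Eq.\,(\ref{main}).

For PF boundary conditions we glue the cylinder to its mirror image along both
boundary circles. Reflection in the row $y=M-1$ displaces the row $y=0$ by
$(M-1)(-1,2)$, so the result is the torus with periods $(N,0)$ and
$(M-1)(-1,2)$. An inessential wall doubles to one or two contractible loops. A
wall that winds around the cylinder stays noncontractible. A wall that joins the
boundary circles doubles to a loop that crosses each of them once and so is
noncontractible. The mirror pairing that gave Eq.\,(\ref{KK}) thus shows that
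$K$ has the same parity on the cylinder as on this torus. The second period has
$x-y=-3(M-1)$, and so by Eq.\,(\ref{torus}) $K$ is even exactly when $3$ divides
$N$.

For FP boundary conditions we exchange $x$ and $y$. This preserves the links and
the definition of $K$, and so $K$ is even exactly when $3$ divides $M$. The
proof of Eq.\,(\ref{main}) is complete.\\

Bipercolation, that is, percolation in both the $x$ and the $y$ direction,
requires no further work. We have seen under all four boundary conditions that
in the presence of an essential wall $\sigma$ and $\bar\sigma$ percolate in the
same directions, and that in its absence exactly one of them bipercolates. So
the number of bipercolating configurations has the parity of $K$, and it too
obeys Eq.\,(\ref{main}).\\

The FF proof used little of the shape of the lattice. Consider any triangulation
of a disk, and let $\tau_v$ be the number of triangles at site $v$. Suppose that
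$\tau_v$ is a multiple of $3$ at all sites but four, and that these four lie on
the boundary; they are the corners and delimit four sides. Since $\sum_v\tau_v$
is a multiple of $3$, two corners $A,A'$ have $\tau_v\equiv1$ and two corners
$B,B'$ have $\tau_v\equiv2$ modulo $3$. They may occur in any order. Then
{\it the number of configurations with an open path between two given opposite
sides is odd if and only if the triangulation has a proper three-coloring in
which $A$ and $A'$ have different colors.}

Only the choice of $\eta$ needs a change. On the doubled surface put
$\kappa_v=6-\deg v$, so that $\kappa_v\equiv\tau_v\pmod 3$ and
$\sum_v\kappa_v=12$. Let $q_v=\kappa_v-6$ at $A$ and $A'$, and $q_v=\kappa_v$
elsewhere. As the $q_v$ sum to zero, there is an integer flow along the links of
a spanning tree with net outflow $q_v$ at each site $v$. Let $\eta(\gamma)$ be
its flux through $\gamma$ from left to right. If $\kappa$ is the sum of the
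$\kappa_v$ to the left of a simple loop, then $\eta=\kappa-6a$ and, by
Eq.\,(\ref{GB}), $\theta=6-\kappa$. Since $\kappa\equiv a+2b\pmod 3$, both
equations (\ref{exponents}) still hold modulo $9$, and Eq.\,(\ref{Cchi}) follows
as before. Finally $\chi$ is $1$ or $0$ according as the stated coloring exists
or not. For example, on an isosceles trapezoid cut from the triangular lattice
the number of percolating configurations is even exactly when the number of
links in the long base is a multiple of $3$.\\

We return, lastly, to the square lattice with FF or PF boundary conditions, and
write $\calC^{\Box}_{MN}$ for its set of vertically percolating configurations.
Used together, the methods of Refs.\,\cite{MM19} and \cite{ARH19} give more than
oddness. For $M\geq1$ and $N\geq2$ we have, modulo $4$,
\begin{equation}
|\calC^{\Box}_{MN}|\equiv
\begin{cases}
3 & \mbox{if } M\equiv1 \!\!\pmod 4,\\
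3 & \mbox{if } M\equiv2 \!\!\pmod 4 \mbox{ and $N$ is even},\\
1 & \mbox{otherwise}.
\end{cases}
\label{mod4}
\end{equation}

The theorem of Ref.\,\cite{MM19} states that, for both boundary conditions, the
sum over $\calC^{\Box}_{MN}$ of $(-1)^{\text{number of open sites}}$ equals
$(-1)^{\lfloor M/2\rfloor N+\lceil M/2\rceil}$. Let $j$ be the number of closed
sites of a configuration. Summing the congruence $1\equiv(-1)^j+2j\pmod 4$ over
$\calC^{\Box}_{MN}$, we get
\begin{equation}
|\calC^{\Box}_{MN}|\equiv(-1)^{\lceil M/2\rceil(N+1)}+2\sum_v n_v \pmod 4 ,
\label{expand}
\end{equation}
where $n_v$ counts the percolating configurations in which site $v$ is closed.
The $n_v$ are invariant under the reflections $x\mapsto N-1-x$ and
$y\mapsto M-1-y$. So $\sum_v n_v$ is even unless $M$ and $N$ are both odd, in
which case it has the parity of $n_o$, where $o$ is the central site.

By mirror pairing, $n_o$ has the parity of the number of its configurations that
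are invariant under both reflections. Folding a path into one quarter of the
lattice, and conversely reflecting it, shows that these correspond to the
percolating configurations of a free lattice of $m=(M+1)/2$ rows and
$n=(N+1)/2\geq2$ columns with a closed corner site $o$ in the last row. Call
their number $u_m$.

Now $u_1=2^{n-1}-1$ is odd. For $m\geq2$ we use the pairing of
Ref.\,\cite{MM19}: if the second row has a closed site, take the leftmost one
and flip its neighbor in the first row, which does not affect percolation. For
$m=2$ this pairs off all configurations, so $u_2$ is even. For $m\geq3$ the
unpaired configurations have a fully open second row, at least one open site in
the first row, and percolation in the remaining rows, so
$u_m\equiv(2^n-1)u_{m-2}\pmod 2$. Hence $u_m$ is odd exactly when $m$ is odd.
The sum in Eq.\,(\ref{expand}) is therefore odd exactly when $N$ is odd and
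$M\equiv1\pmod 4$, and Eq.\,(\ref{mod4}) follows.\\

Reduced modulo $2$, Eq.\,(\ref{mod4}) is the oddness result of
Refs.\,\cite{MM19,ARH19} for the cases FF and PF. We have not determined the
residue modulo $4$ for wrapping on the square lattice, nor for the triangular
lattice.

\end{document}
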